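\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Harnack inequalities for the Navier--Stokes equations]{Sharp Gaussian bounds and global Harnack inequalities for the two-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harnack inequality, Li--Yau estimate, two-point barrier, Navier--Stokes equations, vorticity, Gaussian bounds}

\begin{document}

\begin{abstract}
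We consider the planar Navier--Stokes flow whose initial vorticity is an arbitrary finite measure, of total variation $R$. We prove that the fundamental solution of the associated advection-diffusion equation lies between $e^{\pm C(R+R^2)}$ times the heat kernel, at all points and times. This removes the loss in the Gaussian exponent from the estimates of Osada and Carlen--Loss, and the order $R^2$ is optimal. Consequently, every positive solution satisfies the Harnack inequality of the heat equation up to a constant factor, and nonnegative vorticity is pointwise comparable to the heat flow of its initial datum. The proof uses a two-point barrier, in which the second point moves with the vorticity. We also obtain convergence to the Oseen vortex in relative error on the optimal region $|x|=o(t)$, and differential Harnack inequalities of Li--Yau and Hamilton type with no loss in the gradient term.
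\end{abstract}

\maketitle

\section{Introduction and main results}

The model for all global parabolic Harnack inequalities is the estimate
\begin{equation}\label{eq:classical}
\theta(x,t)\ge\theta(y,s)\Big(\frac st\Big)^{d/2}e^{-\frac{|x-y|^2}{4(t-s)}},\qquad 0<s<t,
\end{equation}
for positive solutions of the heat equation on $\R^d\times(0,\infty)$. Li and Yau \cite{LY} obtained it on manifolds of nonnegative Ricci curvature by integrating the bound $\Delta\log\theta\ge-d/(2t)$, and they extended it to Schr\"odinger operators. Hamilton \cite{Ham} found a matrix version. Andrews, Hauer and Slegers \cite{AHS} recently reversed the order of the argument. They prove the integrated inequality directly by a multi-point maximum principle, with sharp constants for quadratic potentials, and deduce the differential form afterwards. Extensions to nonlinear diffusions appear in \cite{AHS2,JL}.

The results of \cite{AHS} allow a drift $u$ when it is a gradient, since a change of unknown then removes it. A drift with curl presents a real obstacle. The equation for $\Delta\log\theta$ contains the term $\Delta u\cdot\nabla\log\theta$, which the Hessian of $\log\theta$ does not control. The usual remedy is to sacrifice part of $|\nabla\log\theta|^2$, and this destroys the constant $4$ in \eqref{eq:classical}.

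In this article we overcome the obstacle for the basic nonlinear equation in which the curl of the drift is itself the unknown. This is the vorticity form of the Navier--Stokes equations,
\begin{equation}\label{eq:NS}
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega\quad\text{in }\R^2\times(0,\infty),\qquad u=K*\omega,\quad K(w)=\frac{(-w_2,w_1)}{2\pi|w|^2}.
\end{equation}
For each finite signed measure $\mu$, there is a unique solution $\omega\in C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$ and converges weakly to $\mu$ as $t\to0$; see \cite{GMO,GG}. It satisfies
\[
\|\omega(t)\|_1\le R:=|\mu|(\R^2).
\]
Since the viscosity is normalised to $1$, $R$ is the Reynolds number. We study the classical solutions of
\begin{equation}\label{eq:lin}
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta\qquad\text{in }\R^2\times(0,\infty),
\end{equation}
which include $\omega$ and every passive scalar of the same diffusivity. We write $p(x,t;y,s)$ for the fundamental solution of \eqref{eq:lin}, and $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$.

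Osada \cite{Osada} proved Gaussian upper and lower bounds for $p$ with unspecified constants in the exponent; see also Maekawa \cite{Mae}. Carlen and Loss \cite{CL} showed that
\begin{equation}\label{eq:CL}
p(x,t;y,s)\le\frac{C(\beta,R)}{t-s}\exp\Big(-\beta\frac{|x-y|^2}{4(t-s)}\Big)\qquad\text{for every }\beta<1.
\end{equation}
This estimate is a standard tool in the theory of \eqref{eq:NS}, and enters the proofs of uniqueness \cite{GG} and of convergence to the Oseen vortex \cite{GW}. It rests on the bound $|u|\le CR/\sqrt t$, which cannot give $\beta=1$: the drift $(R/\sqrt t,0)$ shifts the Gaussian by $2R\sqrt t$.

On the differential side, Feng and Wang \cite{FW} considered regular nonnegative data and proved, for $v=\log\omega$ and $|x|\ge2$, that
\[
|\nabla v|^2-(1+|x|^{-2})\partial_tv\le A(1+|x|^2),
\]
where $A$ depends on Sobolev norms of the datum. Hessian bounds for $\log\omega$, under hypotheses of the same kind on the datum, are proved in \cite{FW,MRW}. For the Keller--Segel system, whose drift is a gradient, Li--Yau estimates were found by Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite{EFS}.

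\bigskip

Our main result says that \eqref{eq:classical} survives up to a constant factor, at every Reynolds number. Unless stated otherwise, $C$ denotes an absolute constant.

\begin{theorem}\label{thm:harnack}
Let $\mu$ be any finite signed measure. Then every positive solution $\theta$ of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:harnack}
\theta(x,t)\ge e^{-C(R+R^2)}\,\theta(y,s)\,\frac st\,e^{-\frac{|x-y|^2}{4(t-s)}}
\end{equation}
for all $x,y\in\R^2$ and $0<s<t$.
\end{theorem}

We deduce it from the following theorem, which gives \eqref{eq:CL} with $\beta=1$ together with the matching lower bound.

\begin{theorem}\label{thm:kernel}
For all $x,y\in\R^2$ and $0\le s<t$,
\[
e^{-C(R+R^2)}G_{t-s}(x-y)\le p(x,t;y,s)\le e^{C(R+R^2)}G_{t-s}(x-y).
\]
\end{theorem}

In particular, the nonlinearity in \eqref{eq:NS} changes a nonnegative solution by no more than a bounded factor.

\begin{corollary}\label{cor:vort}
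We have $|\omega(\cdot,t)|\le e^{C(R+R^2)}G_t*|\mu|$ for all $t>0$. If $\mu\ge0$, then
\[
e^{-C(R+R^2)}G_t*\mu\le\omega(\cdot,t)\le e^{C(R+R^2)}G_t*\mu .
\]
If $\mu\ge0$ and $\omega(\cdot,T)/G_T$ is bounded for one $T>0$, then $\omega$ is the Oseen vortex $RG_t$.
\end{corollary}

The dependence on the Reynolds number cannot be improved for large $R$.

\begin{theorem}\label{thm:optimal}
There are $\omega_*\in C_c^\infty(\R^2)$ with $\|\omega_*\|_1=1$ and $c>0$ such that, for all large $R$, the solution with $\mu=R\omega_*\dd x$ satisfies
\[
\sup_{x\in\R^2,\ t>0}\frac{|\omega(x,t)|}{(G_t*|\mu|)(x)}\ge e^{cR^2}.
\]
\end{theorem}

Gallay and Wayne \cite{GW} proved that $\omega$ approaches an Oseen vortex in the scale-invariant $L^q$ norms. Those norms give no information on the ratio $\omega/G_t$ far outside the region $|x|\lesssim\sqrt t$. The exact exponent in Theorem \ref{thm:kernel} lets us control this ratio on the largest possible region.

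\begin{corollary}\label{cor:oseen}
Let $\mu$ be a compactly supported signed measure, and let $\alpha=\mu(\R^2)$. Then
\[
\Big|\frac{\omega(x,t)}{G_t(x)}-\alpha\Big|\le C_\mu\Big(t^{-1/8}+\Big(\frac{|x|}t\Big)^{1/4}\Big)\qquad\text{for }t\ge1,\ |x|\le t.
\]
\end{corollary}

Finally, we prove differential Harnack inequalities. Their constants depend only on $R$, and tend to the Euclidean ones as $R\to0$.

\begin{theorem}\label{thm:diff}
\begin{enumerate}
\item[(i)] Every positive solution $\theta$ of \eqref{eq:lin} satisfies
\[
\nabla^2\log\theta\ge-\frac a{2t}I,\qquad a=1+CR(1+R)^3.
\]
\item[(ii)] If $\mu\ge0$ and $\mu\ne0$, then $\theta=\omega$ satisfies
\[
\Delta\log\theta\ge-\frac at,\qquad a=1+C\min\{R^2,R\log(2+R)\}.
\]
\end{enumerate}
In either case, for all $x,y\in\R^2$ and $0<s<t$,
\begin{equation}\label{eq:action}
\theta(x,t)\ge\theta(y,s)\Big(\frac st\Big)^a\exp\Big(-\inf_\gamma\frac14\int_s^t|\dot\gamma(\tau)-u(\gamma(\tau),\tau)|^2\dd\tau\Big),
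\end{equation}
where $\gamma$ runs over the $C^1$ curves with $\gamma(s)=y$ and $\gamma(t)=x$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:optimal} concerns the upper bounds in Theorem \ref{thm:kernel} and Corollary \ref{cor:vort}. We do not claim that the dependence on $R$ is optimal in the lower bounds, in \eqref{eq:harnack}, or in Theorem \ref{thm:diff}.
\end{remark}

The idea of the proof is as follows. As in the method of Davies \cite{Davies} and Carlen--Loss, we conjugate the equation by $e^{\lambda\cdot x}$. This produces a Schr\"odinger potential $\lambda\cdot u$, seen from a frame that moves with velocity $2\lambda$. The potential is large, but its integral along the motion is a circulation. A vortex that is passed once contributes to this circulation only its strength times an angle. We therefore build a barrier from the angle between two points, one moving with the frame and the other distributed like the vorticity. Doubling the variables is in the spirit of \cite{AHS}, although here we integrate over the second point instead of minimising. Absorbing a line integral of the drift into a phase is a classical device for magnetic Schr\"odinger operators.

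Theorems \ref{thm:harnack} and \ref{thm:kernel} and Corollary \ref{cor:vort} are proved in Section \ref{sec:kernel}. Section \ref{sec:optimal} deals with optimality, Section \ref{sec:oseen} with the Oseen vortex, and Section \ref{sec:diff} with the differential inequalities.

\section{The fundamental solution}\label{sec:kernel}

\subsection{Known facts}
The following properties of $p$ can be found in \cite{Osada,CL} and \cite[Sections 2.1 and 3]{GG}. It is positive, has integral $1$ in each space variable, and extends continuously to $s=0$. Moreover,
\begin{equation}\label{eq:rep}
p(x,t;y,s)\le\frac C{t-s},\qquad\omega(x,t)=\int p(x,t;y,0)\dd\mu(y).
\end{equation}
The first bound is Nash's estimate, which holds with an absolute constant because $u$ is divergence free. Together with the elementary inequality
\begin{equation}\label{eq:interp}
\big\||w|^{-1}*f\big\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2},
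\end{equation}
it gives $|\omega|\le CR/t$ and $|u|\le CR/\sqrt t$. For $j\ge0$ and $q\in\{1,\infty\}$ we also have
\begin{equation}\label{eq:der}
\begin{split}
\|\nabla^j\omega(t)\|_q&\le C_jR(1+R)^jt^{-1+1/q-j/2},\\
\|\nabla^ju(t)\|_\infty&\le C_jR(1+R)^jt^{-(j+1)/2}.
\end{split}
\end{equation}
Indeed, after parabolic rescaling by the length $\sqrt t/(1+R)$, both $u$ and $\omega$ are bounded by absolute constants on a time interval of length $1/2$ ending at $t$. Interior estimates for \eqref{eq:NS} and for $\Delta u=\nabla^\perp\omega$ then bound all their derivatives on a shorter interval. Regarding \eqref{eq:NS} as a linear equation, we can therefore bound $|\nabla^j\omega|$ at a point by the integral of $|\omega|$ over a fixed backward cylinder. This gives the first line of \eqref{eq:der}, and \eqref{eq:interp} gives the second.

Since the coefficients of \eqref{eq:lin} are bounded for times away from $0$, Aronson's representation theorem \cite{Aronson} shows that every nonnegative solution satisfies
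\begin{equation}\label{eq:widder}
\theta(x,t)=\int p(x,t;y,s)\theta(y,s)\dd y,\qquad0<s<t.
\end{equation}

\subsection{Gaussian barriers}
We work with the backward operator
\[
\B=\partial_s+u\cdot\nabla+\Delta
\]
in the variables $(z,s)$. The first lemma reduces Gaussian bounds to finding a bounded function $\phi$ that absorbs the potential $\lambda\cdot u$.

\begin{lemma}\label{lem:barrier}
Let $u$ be a divergence-free field and $\phi$ a function on $\R^2\times[0,t]$, both smooth and bounded with all derivatives. Let $\lambda\in\R^2$, and suppose that $|\phi|\le M$, $|u|+2|\nabla\phi|\le B/\sqrt s$ with $B>0$, and
\begin{equation}\label{eq:corrector}
\B\phi+2\lambda\cdot\nabla\phi+|\nabla\phi|^2+|\lambda\cdot u|\le\eta(s),
\end{equation}
where $\eta\ge0$ is integrable. Put
\[
\delta=\min\{B,1/\pi\},\qquad t_\pm=(1\pm\pi\delta/2)t,\qquad L=2M+\int_0^t\eta+C(B+B^2).
\]
Then, for all $x,y\in\R^2$,
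\[
e^{-L}G_{t_-}(x-y-2t\lambda)\le e^{\lambda\cdot(x-y)-|\lambda|^2t}\,p(x,t;y,0)\le e^{L}G_{t_+}(x-y-2t\lambda).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon(s)=\delta\sqrt{(t-s)/s}$ and $a_\pm(s)=t-s\pm\int_s^t\varepsilon$. The function $\varepsilon$ decreases and has mean $\pi\delta/2\le1/2$ on $[0,t]$. Hence $a_\pm(0)=t_\pm$ and $\frac12(t-s)\le a_\pm(s)\le\frac32(t-s)$. The functions
\[
g_\pm(z,s)=\log G_{a_\pm(s)}\big(z-x+2(t-s)\lambda\big)
\]
satisfy
\[
\partial_sg_\pm+2\lambda\cdot\nabla g_\pm+\Delta g_\pm+|\nabla g_\pm|^2=\mp\varepsilon\Big(|\nabla g_\pm|^2-\frac1{a_\pm}\Big).
\]
Define
\begin{gather*}
f_\pm=\lambda\cdot(z-x)+|\lambda|^2(t-s)+g_\pm\pm\phi\pm\kappa(s),\\
\kappa(s)=\int_s^t\Big(\eta(\sigma)+\frac{2\varepsilon(\sigma)}{t-\sigma}+\frac{B^2}{4\sigma\varepsilon(\sigma)}\Big)\dd\sigma .
\end{gather*}
Then $\kappa(0)=\int_0^t\eta+2\pi\delta+\pi B^2/(4\delta)\le\int_0^t\eta+C(B+B^2)$. Since $e^{-f}\B e^f=\B f+|\nabla f|^2$, we compute
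\begin{align*}
\pm e^{-f_\pm}\B e^{f_\pm}
&=-\varepsilon|\nabla g_\pm|^2+\frac\varepsilon{a_\pm}\pm(u\pm2\nabla\phi)\cdot\nabla g_\pm\\
&\qquad+\B\phi+2\lambda\cdot\nabla\phi\pm\big(|\nabla\phi|^2+\lambda\cdot u\big)+\kappa'\\
&\le\frac{2\varepsilon}{t-s}+\frac{B^2}{4s\varepsilon}+\eta+\kappa'=0 .
\end{align*}
The functions $e^{f_\pm}$ and their derivatives have Gaussian decay in $z$. Integration by parts therefore shows that
\[
s\mapsto\pm\int e^{f_\pm(z,s)}p(z,s;y,0)\dd z
\]
is nonincreasing on $(0,t)$. The integral tends to $e^{f_\pm(y,0)}$ as $s\to0$, and to $e^{\pm\phi(x,t)}p(x,t;y,0)$ as $s\to t$. Comparing these limits proves the lemma.
\end{proof}

Taking $\lambda=0$ and $\phi=0$, we obtain in particular
\begin{equation}\label{eq:rough}
p(x,t;y,0)\le Ce^{C(B+B^2)}G_{3t/2}(x-y)\qquad\text{if }|u|\le B/\sqrt s .
\end{equation}

\subsection{A two-point construction}\label{sec:twopoint}
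Restarting \eqref{eq:NS} at a positive time preserves the bound $\|\omega\|_1\le R$, which is all that we shall use about the datum. In this subsection we may thus assume that $u$ is smooth and bounded, with all derivatives, up to time $0$. Let $\rho$ be the solution of \eqref{eq:lin} with initial value $|\omega(\cdot,0)|$. By \eqref{eq:rep} and \eqref{eq:interp},
\begin{equation}\label{eq:rho}
|\omega|\le\rho,\qquad\|\rho(s)\|_1\le R,\qquad\rho\le\frac{CR}s,\qquad|u|\le\frac{CR}{\sqrt s}.
\end{equation}
We first replace the singular kernel $K_1$ by a smooth positive one. Set
\[
\ell=\ell(s)=\frac{\sqrt s}{1+R},\qquad k_\ell(w)=\frac{\sqrt{w_2^2+\ell^2}}{|w|^2+\ell^2}.
\]

\begin{lemma}\label{lem:smooth}
There is an absolute constant $C_1$ such that $|u_1(\cdot,s)|\le C_1\,k_{\ell(s)}*\rho(\cdot,s)$ for all $s>0$.
\end{lemma}

\begin{proof}
Fix $s$, write $\ell=\ell(s)$, and let $s'=s-\ell^2/2\ge s/2$. On $[s',s]$ we have $|u|\le C/\ell$. So \eqref{eq:rough} applies on this interval with an absolute constant $B$, and yields
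\[
\rho(\cdot,s)\le C\,G_{\ell^2}*\rho(\cdot,s').
\]

Next, $|K_1|*G_{\ell^2}\le Ck_\ell$. By scaling it suffices to take $\ell=1$. Then
\[
2\pi|K_1(w)|\le2k_1(w)+|w|^{-1}\mathbf 1_{\{|w|<1\}}.
\]
The convolution of $k_1$ with $G_1$ is at most $Ck_1$, because $k_1(w-v)\le(1+|v|)^3k_1(w)$. The convolution of the second term with $G_1$ is at most $Ce^{-|w|^2/8}\le Ck_1(w)$. Consequently
\[
|u_1(\cdot,s)|\le|K_1|*\rho(\cdot,s)\le C\,k_\ell*\rho(\cdot,s').
\]

Finally, $\ell|\nabla k_\ell|+\ell^2|\Delta k_\ell|\le Ck_\ell$. The equation for $\rho$ therefore gives
\[
\partial_\sigma\big(k_\ell*\rho(\cdot,\sigma)\big)\ge-C\ell^{-2}\,k_\ell*\rho(\cdot,\sigma),\qquad s'\le\sigma\le s,
\]
and so $k_\ell*\rho(\cdot,s')\le C\,k_\ell*\rho(\cdot,s)$.
\end{proof}

The next proposition is the heart of the proof. Its constants do not depend on $\lambda$ or on the length of the time interval.

\begin{proposition}\label{prop:corrector}
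For each $\lambda\in\R^2$ there are $\phi$ and $\eta\ge0$, satisfying \eqref{eq:corrector} for all $s>0$, such that
\[
|\phi|\le CR,\qquad|\nabla\phi|\le\frac{CR}{\sqrt s},\qquad\int_0^\infty\eta\le C(R+R^2).
\]
The function $\phi$ is smooth, with bounded derivatives on $\R^2\times[0,t]$ for each $t$.
\end{proposition}

\begin{proof}
For $\lambda=0$ take $\phi=\eta=0$. Otherwise, rotate the coordinates so that $\lambda=(|\lambda|,0)$. Define
\begin{gather*}
\Phi(w,s)=-C_1\arctan\frac{w_1}{\sqrt{w_2^2+\ell(s)^2}}-\arctan\frac{w_1}{\sqrt s},\\
\phi_0(z,s)=\int\Phi(z-\zeta,s)\rho(\zeta,s)\dd\zeta .
\end{gather*}
Clearly $|\phi_0|\le CR$. The first term of $\Phi$ is a regularised angle, which will absorb $\lambda\cdot u$. The second will absorb the errors.

\emph{Step 1: the main term.} We have $\partial_1\Phi=-C_1k_\ell-j$, where $j(w,s)=\sqrt s/(s+w_1^2)$. Put $J=j*\rho$, so that $0\le J\le R/\sqrt s$. Lemma \ref{lem:smooth} gives
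\begin{equation}\label{eq:main}
2\lambda\cdot\nabla\phi_0+|\lambda\cdot u|\le-2|\lambda|J.
\end{equation}

\emph{Step 2: derivatives of $\Phi$.} Let $m(w,s)=|w|^{-1}+(s+w_1^2)^{-1/2}$. We claim that
\begin{equation}\label{eq:Phi}
|\nabla\Phi|\le Cm,\qquad|\partial_s\Phi|+|\Delta\Phi|\le\frac{C(1+R)}{\sqrt s}\,m .
\end{equation}
For the second term of $\Phi$ this follows by direct differentiation. For the first, put $q=\sqrt{w_2^2+\ell^2}$ and $r=\sqrt{w_1^2+q^2}\ge\max\{|w|,\ell\}$. The first and second derivatives of $\arctan(w_1/q)$ with respect to $(w_1,q)$ are bounded by $1/r$ and $C/r^2$, respectively. Also
\[
|\partial_2q|\le1,\qquad|\partial_2^2q|\le\frac1\ell,\qquad|\partial_sq|\le\frac1{2\sqrt s}.
\]
The chain rule now gives \eqref{eq:Phi}, since $1/\ell=(1+R)/\sqrt s$.

\emph{Step 3: control by $J$.} We claim that
\begin{equation}\label{eq:m}
m*\rho\le C\Big(\frac{RJ}{\sqrt s}\Big)^{1/2}\le\frac{CR}{\sqrt s}.
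\end{equation}
Observe that
\[
m\le|w|^{-1}\mathbf 1_{\{|w|<\sqrt s\}}+3s^{-1/4}j^{1/2}.
\]
For the second term, use the Cauchy--Schwarz inequality and $\|\rho\|_1\le R$. For the first, note that $j\ge1/(2\sqrt s)$ on $\{|w|<\sqrt s\}$. The mass of $\rho$ in the disc of radius $\sqrt s$ about $z$ is thus at most $2\sqrt s\,J(z,s)$. Apply \eqref{eq:interp} to the restriction of $\rho$ to this disc, and use $\rho\le CR/s$. This proves \eqref{eq:m}. In particular, $|\nabla\phi_0|\le CR/\sqrt s$.

\emph{Step 4: the two-point operator.} Since $\rho$ solves \eqref{eq:lin}, integration by parts in $\zeta$ gives
\[
\B\phi_0(z,s)=\int\Big[\partial_s\Phi+\big(u(z,s)-u(\zeta,s)\big)\cdot\nabla\Phi+2\Delta\Phi\Big]\rho(\zeta,s)\dd\zeta,
\]
where $\Phi$ is evaluated at $(z-\zeta,s)$. By \eqref{eq:rho}, \eqref{eq:Phi}, \eqref{eq:m} and Young's inequality,
\[
|\B\phi_0|+|\nabla\phi_0|^2\le\frac{C(1+R)}{\sqrt s}\Big(\frac{RJ}{\sqrt s}\Big)^{1/2}\le2|\lambda|J+\frac{CR(1+R)^2}{|\lambda|s^{3/2}}.
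\]
Adding \eqref{eq:main}, we find that $\phi_0$ satisfies \eqref{eq:corrector} with right-hand side
\[
\eta_0(s)=\frac{CR(1+R)^2}{|\lambda|s^{3/2}}.
\]

\emph{Step 5: small times.} Let $\tau=(1+R)^2/|\lambda|^2$. Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\tau]$ and $\chi=1$ on $[2\tau,\infty)$, and put $\phi=\chi(s)\phi_0$. Since $\chi^2\le\chi$, inequality \eqref{eq:corrector} holds with
\[
\eta=\chi\eta_0+(1-\chi)\frac{CR|\lambda|}{\sqrt s}+CR\chi'.
\]
Its integral is at most
\[
\frac{CR(1+R)^2}{|\lambda|\sqrt\tau}+CR|\lambda|\sqrt\tau+CR\le C(R+R^2).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:harnack} and \ref{thm:kernel}}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
We may assume that $R>0$. By continuity it suffices to treat $s>0$. After moving the time origin to $s$, we are in the setting of Section \ref{sec:twopoint} and must estimate $p(x,t;y,0)$. Apply Lemma \ref{lem:barrier} with $\lambda=(x-y)/(2t)$ and with $\phi$ from Proposition \ref{prop:corrector}. We can take $M=B=CR$, so that $L\le C(R+R^2)$. For this $\lambda$,
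\[
x-y-2t\lambda=0,\qquad\lambda\cdot(x-y)-|\lambda|^2t=\frac{|x-y|^2}{4t}.
\]
Since $G_{t_\pm}(0)=(4\pi t_\pm)^{-1}$ and $|\log(t_\pm/t)|\le\pi\delta\le CR$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $0<\varepsilon<s<t$. Convexity of $|\cdot|^2$ gives
\[
\frac{|x-z|^2}{t-\varepsilon}\le\frac{|x-y|^2}{t-s}+\frac{|y-z|^2}{s-\varepsilon}.
\]
Hence Theorem \ref{thm:kernel} implies, for every $z$,
\[
p(x,t;z,\varepsilon)\ge e^{-C(R+R^2)}\,\frac{s-\varepsilon}{t-\varepsilon}\,e^{-\frac{|x-y|^2}{4(t-s)}}\,p(y,s;z,\varepsilon).
\]
Integrate against $\theta(z,\varepsilon)$, use \eqref{eq:widder}, and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vort}]
The bounds follow from Theorem \ref{thm:kernel} and \eqref{eq:rep}. If $\mu\ge0$ and $\omega(\cdot,T)/G_T$ is bounded, then the lower bound shows that
\[
x\mapsto\int e^{x\cdot y/2T-|y|^2/4T}\dd\mu(y)
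\]
is bounded on $\R^2$. This forces $\mu=R\delta_0$, and then $\omega=RG_t$ by uniqueness.
\end{proof}

\section{Optimality}\label{sec:optimal}

\begin{example}[Oseen vortex]\label{ex:oseen}
For $\mu=R\delta_b$ the solution is $\omega=RG_t(x-b)$. When $b=0$ and $sx=ty$, we have
\[
\omega(x,t)=\omega(y,s)\,\frac st\,e^{-\frac{|x-y|^2}{4(t-s)}}.
\]
Thus, for any $R>0$, neither the power of $s/t$ nor the constant $4$ in \eqref{eq:harnack} can be improved. When $b\ne0$, we have $\omega/G_t=Re^{x\cdot b/2t-|b|^2/4t}$. So the convergence in Corollary \ref{cor:oseen} does not extend to any region $|x|\le ct$.
\end{example}

For Theorem \ref{thm:optimal} we show that a vortex dipole travels a distance of order $R$ in bounded time. Using the energy to bound the speed of vorticity from below is an idea from the inviscid theory; see Iftimie, Sideris and Gamblin \cite{ISG}.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
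Fix $\omega_*\in C_c^\infty$ with $\|\omega_*\|_1=1$, odd in $x_2$ and nonnegative in $\Hp=\{x_2>0\}$. Let $R\ge1$. In this proof, constants may depend on $\omega_*$ but not on $R$.

The solution is smooth and rapidly decreasing in space. By uniqueness it is odd in $x_2$, so $u_2=\omega=0$ on $\partial\Hp$. The maximum principle gives $0\le\omega\le CR$ in $\Hp$, and hence $\partial_2\omega\ge0$ on $\partial\Hp$. Also $|u|\le CR$, and conservation of the first moment gives $\int_\Hp x_2\omega\le CR$. Since $\omega$ has mean zero, the energy is finite, and
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=-2\|\omega\|_2^2\ge-CR^2.
\]
There is therefore $T>0$, independent of $R$, such that $\|u\|_2^2\ge cR^2$ on $[0,T]$.

For $x,y\in\Hp$ write $\bar y=(y_1,-y_2)$ and
\[
\sigma=x_2+y_2,\qquad r=\frac{|x-\bar y|}{|x-y|}\ge1,\qquad k=\frac\sigma{|x-\bar y|^2}.
\]
Let $\langle f\rangle=\iint_{\Hp\times\Hp}f(x,y)\omega(x)\omega(y)\dd x\dd y$. The Green function of $\Hp$ and the antisymmetry of $K$ give
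\[
\|u\|_2^2=\frac1\pi\langle\log r\rangle,\qquad\int_\Hp u_1\omega=\frac1{2\pi}\langle k\rangle .
\]
From $|x-\bar y|^2-|x-y|^2=4x_2y_2\le\sigma^2$ we get $1-r^{-2}\le\sigma k$ and $r\le1+\sigma/|x-y|$. Hence
\[
(\log r)^3\le C(1-r^{-2})r\le CkW^2,\qquad W:=(1+\sigma)\big(1+|x-y|^{-1/2}\big).
\]
The bounds on $\|\omega\|_1$, $\|\omega\|_\infty$ and $\int_\Hp x_2\omega$ imply $\langle W\rangle\le CR^2$. By H\"older's inequality, $cR^2\le\langle k\rangle^{1/3}\langle W\rangle^{2/3}$, and so
\begin{equation}\label{eq:speed}
\int_\Hp u_1\omega\ge cR^2\qquad\text{on }[0,T].
\end{equation}

For $D\ge1$ choose $\varphi=\varphi(x_1)$ with $\varphi=x_1$ on $[-D,D]$, $|\varphi|\le CD$ and $|\varphi'|+|\varphi''|\le C$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_\Hp\varphi\omega=\int_\Hp(u_1\varphi'+\varphi'')\omega-\int_{\partial\Hp}\varphi\,\partial_2\omega .
\]
The same identity with $1$ in place of $\varphi$ shows that $\int_0^T\!\int_{\partial\Hp}\partial_2\omega\le R$. Integrating in time and using \eqref{eq:speed}, we obtain
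\[
cR^2\le CDR+CR\sup_{t\le T}\int_{|x_1|>D}|\omega(x,t)|\dd x .
\]
Take $D=c'R$ with $c'$ small and $R$ large. Then $\int_{|x_1|>D}|\omega(x,t)|\dd x\ge cR$ for some $t\in(0,T]$. On the other hand, $\int_{|x_1|>D}G_t*|\mu|\le CRe^{-cR^2}$ for all $t\le T$. Comparing the two integrals proves the theorem.
\end{proof}

\section{Convergence to the Oseen vortex}\label{sec:oseen}

\begin{proof}[Proof of Corollary \ref{cor:oseen}]
Here constants may depend on $\mu$. Put $\tilde\omega=\omega-\alpha G_t$ and $\tilde u=K*\tilde\omega$. Corollary \ref{cor:vort} gives $|\tilde\omega(\cdot,s)|\le CG_{2s}$ for $s\ge1$.

In particular, $(1+|x|^2)^{3/2}\omega(\cdot,1)\in L^2$. For such solutions, Gallay and Wayne \cite[Proposition 1.6]{GW} proved that $\|\tilde\omega(s)\|_2\le C/s$ for $s\ge1$. Combining this with \eqref{eq:der} and the inequality $\|f\|_\infty\le C\|f\|_2^{1/2}\|\nabla f\|_\infty^{1/2}$, we get $|\tilde\omega|\le Cs^{-5/4}$. The geometric mean of the two pointwise bounds is
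\[
|\tilde\omega(\cdot,s)|\le Cs^{-1/8}G_{4s}.
\]
Since $|x|\,(|w|^{-1}*G_{4s})(x)\le C$, it follows that $|x||\tilde u(x,s)|\le Cs^{-1/8}$. Therefore
\[
|\tilde u\cdot\nabla G_s|\le Cs^{-9/8}G_s .
\]

The velocity $K*G_s$ is orthogonal to $\nabla G_s$, so
\[
\partial_s\tilde\omega+u\cdot\nabla\tilde\omega-\Delta\tilde\omega=-\alpha\,\tilde u\cdot\nabla G_s .
\]
For $1\le T\le t$, Duhamel's formula and Theorem \ref{thm:kernel} now give
\begin{align*}
|\tilde\omega(x,t)|&\le CT^{-1/8}G_{t+3T}(x)+CG_t(x)\int_T^ts^{-9/8}\dd s\\
&\le CT^{-1/8}e^{3T|x|^2/4t^2}G_t(x).
\end{align*}
Choose $T=\min\{t,t^2/|x|^2\}$, which is at least $1$ when $t\ge1$ and $|x|\le t$.
\end{proof}

\section{Differential Harnack inequalities}\label{sec:diff}

\begin{proof}[Proof of Theorem \ref{thm:diff}\,(i)]
If $x\mapsto e^{\kappa|x|^2/2}p(x,t;y,s)$ is log-convex for every $y$, then so is $e^{\kappa|x|^2/2}\theta(x,t)$, by \eqref{eq:widder} and H\"older's inequality. It therefore suffices to bound $\nabla_x^2\log p$ from below, uniformly in $x$ and $y$.

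By scaling, we take the final time to be $1$. Fix $x_0$, $y$ and $s\in[0,1)$, and rotate so that
\[
\lambda:=\frac{x_0-y}{2(1-s)}=(|\lambda|,0).
\]
We use the phase
\[
\psi=\frac1{4\pi}A*\omega,\qquad A(w)=-\arctan\frac{w_1}{w_2}.
\]
Since $\partial_1A=2\pi K_1$, we have $2\lambda\cdot\nabla\psi=\lambda\cdot u$. Define $h$ by
\[
p(x,t;y,s)=e^{\psi(x,t)-\lambda\cdot(x-y)+|\lambda|^2(t-s)}\,h(\xi,t),\qquad\xi=x-y-2(t-s)\lambda .
\]
On substituting in \eqref{eq:lin}, all terms containing $\lambda$ cancel, and we obtain
\begin{equation}\label{eq:h}
\begin{gathered}
\partial_th=\Delta h+b\cdot\nabla h-Vh,\\
b=2\nabla\psi-u,\qquad V=\partial_t\psi+u\cdot\nabla\psi-\Delta\psi-|\nabla\psi|^2,
\end{gathered}
\end{equation}
with coefficients evaluated at $x=y+\xi+2(t-s)\lambda$. Moreover,
\begin{equation}\label{eq:hess}
\nabla_x^2\log p(x_0,1;y,s)=\nabla^2\psi(x_0,1)+\nabla^2\log h(0,1).
\end{equation}

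As $A$ is bounded, derivatives of $\psi$ are controlled by $L^1$ norms of derivatives of $\omega$. For $1/2\le t\le1$ and $j\ge0$, \eqref{eq:der} and \eqref{eq:NS} give
\begin{equation}\label{eq:coeff}
\begin{gathered}
|\nabla^j\psi|\le C_jR(1+R)^j,\qquad|\nabla^jb|\le C_jR(1+R)^{j+1},\\
|\nabla^jV|\le C_jR(1+R)^{j+3}.
\end{gathered}
\end{equation}
These bounds are uniform in $\lambda$. They suffice for interior estimates of all spatial derivatives of solutions of \eqref{eq:h}: one differentiates the equation in space and applies $L^q$ estimates, so no time regularity of the coefficients is needed.

Suppose first that $R\le1$, and take $s=0$. Then
\[
h(\xi,t)=e^{-\psi(x,t)}\,\frac{p(x,t;y,0)}{G_t(x-y)}\,G_t(\xi).
\]
Theorem \ref{thm:kernel} shows that $|\log(h/G_t)|\le CR$. The difference $h-G_t$ is thus $O(R)$ for $1/2\le t\le1$. It solves \eqref{eq:h} with the source term $b\cdot\nabla G_t-VG_t$, whose spatial derivatives are all $O(R)$. Interior estimates give $|\nabla^j(h-G_1)(0,1)|\le CR$ for $j\le2$. Since $h(0,1)$ is bounded below by an absolute constant, \eqref{eq:hess} yields
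\[
\big|\nabla_x^2\log p(x_0,1;y,0)+\tfrac12I\big|\le CR.
\]
By translation in time and scaling, $\nabla_x^2\log p(x,t;y,s)\ge-\frac{1+CR}{2(t-s)}I$ for all $0<s<t$. We transfer this bound to $\theta$ and let $s\to0$.

If $R>1$, take $s=1-\delta$ with $\delta=(1+R)^{-4}$. Then $h$ is a constant multiple of the fundamental solution of \eqref{eq:h} with pole $(0,s)$. After parabolic rescaling by the length $\sqrt\delta$, the time interval has length $1$, and by \eqref{eq:coeff} the coefficients and their spatial derivatives are bounded by absolute constants. Aronson's two-sided Gaussian bounds \cite{Aronson} give $h\le Ch(0,1)$ for $1-\delta/2\le t\le1$. Interior estimates then give $|\nabla^2\log h(0,1)|\le C/\delta$. By \eqref{eq:hess},
\[
\nabla_x^2\log p(x_0,1;y,s)\ge-C(1+R)^4I,
\]
as required.
\end{proof}

For the vorticity itself, the troublesome term described in the introduction vanishes identically.

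\begin{proof}[Proof of Theorem \ref{thm:diff}\,(ii)]
Let $S$ be the symmetric part of $\nabla u$, which is trace free, and put $\Sigma=\sup t|S|$, where $|S|$ is the Frobenius norm. Split the principal value integral for $\nabla u$ at the radii $\sqrt t/(1+R)$ and $\sqrt t$. By \eqref{eq:der},
\[
\|\nabla u\|_\infty\le C\Big(\frac{\sqrt t\,\|\nabla\omega\|_\infty}{1+R}+\|\omega\|_\infty\log(2+R)+\frac{\|\omega\|_1}t\Big)\le\frac{CR\log(2+R)}t .
\]
Let $a\ge1$ solve $a^2=a+\Sigma^2/2$. Then $a\le1+\min\{\Sigma^2,\Sigma\}$, so it suffices to prove the inequality with this value of $a$.

Put $v=\log\omega$, $Q=\Delta v$ and $\mathcal L=\partial_t+u\cdot\nabla-\Delta-2\nabla v\cdot\nabla$. Applying $\Delta$ to $\partial_tv+u\cdot\nabla v=\Delta v+|\nabla v|^2$ gives
\[
\mathcal LQ=2|\nabla^2v|^2-2S:\nabla^2v-\Delta u\cdot\nabla v .
\]
The last term is zero, because $\Delta u=\nabla^\perp\omega=\omega\nabla^\perp v$. If $H$ denotes the trace-free part of $\nabla^2v$, we are left with
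\[
\mathcal LQ=Q^2+2|H|^2-2S:H\ge Q^2-\frac{\Sigma^2}{2t^2}.
\]
For $\varepsilon>0$ and $t>\varepsilon$, let $q=a/(t-\varepsilon)$ and $Z=\omega(Q+q)$. Then
\[
(\partial_t+u\cdot\nabla-\Delta)Z=\omega\,\mathcal L(Q+q)\ge\omega(Q^2-q^2),
\]
and the right-hand side is positive wherever $Z<0$. By part (i), $Z$ is bounded below, and it is positive on $\R^2$ for $t$ close to $\varepsilon$. The drift is bounded for $t\ge\varepsilon$, so the maximum principle on $\R^2$ gives $Z\ge0$. Now let $\varepsilon\to0$.
\end{proof}

It remains to prove \eqref{eq:action}. In both cases $v=\log\theta$ satisfies $\Delta v\ge-a/t$. Along any curve $\gamma$, therefore,
\[
\frac{\mathrm d}{\mathrm d\tau}v(\gamma(\tau),\tau)=\Delta v+|\nabla v|^2+(\dot\gamma-u)\cdot\nabla v\ge-\frac a\tau-\frac14|\dot\gamma-u|^2 .
\]
Integration over $[s,t]$ completes the proof of Theorem \ref{thm:diff}.

\end{document}
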